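\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LTL}{\textsl{LTL}}
\newcommand{\FOL}{\textup{FO}(<)}
\newcommand{\FOE}{\textup{FO}(<,\equiv)}
\newcommand{\FOR}{\textup{FO}(\textup{RPR})}
\newcommand{\MFO}{\textup{MFO}(<)}
\newcommand{\MSO}{\textup{MSO}(<)}
\newcommand{\NC}{\textup{NC}^1}
\newcommand{\nxt}{{\raisebox{0.25ex}{$\scriptstyle\bigcirc$}}}
\newcommand{\snxt}{{\scriptscriptstyle\bigcirc}}
\newcommand{\NF}{\nxt_{F}}
\newcommand{\NP}{\nxt_{P}}
\newcommand{\BF}{\Box_{F}}
\newcommand{\BP}{\Box_{P}}
\newcommand{\DF}{\Diamond_{F}}
\newcommand{\DP}{\Diamond_{P}}
\newcommand{\bool}{\textit{bool}}
\newcommand{\horn}{\textit{horn}}
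\newcommand{\krom}{\textit{krom}}
\newcommand{\core}{\textit{core}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\TO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\SA}{\mathfrak{S}_{\A}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\av}[1]{\boldsymbol{#1}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\poss}{\mathsf{poss}}
\newcommand{\cert}{\mathsf{cert}}
\newcommand{\match}{\mathsf{match}}
\newcommand{\cover}{\mathsf{cover}}
\newcommand{\nm}[1]{\textit{#1}}

\title{A Short Proof of First-Order Rewritability for\\ Ontology-Mediated Queries in Linear Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Artale, Kontchakov, Kovtunova, Ryzhikov, Wolter and Zakharyaschev classified ontology-mediated queries in linear temporal logic \LTL{} by their rewritability into $\FOL$, $\FOE$ and $\FOR$. We give a short, elementary proof of their entire classification. For atomic queries, one formula serves both $\Box$-only and Krom ontologies: after a bounded number of time points have been fixed, consistency with the data can be tested two points at a time. For first-order queries, we split the query along the time line and, in the Horn case, intersect all models. The rewritability proofs use no external theorems, and the Horn results hold for all monotone queries.
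\end{abstract}

\section{Introduction}\label{sec:intro}

An ontology-mediated query (OMQ) combines a query with background knowledge, the ontology. Its certain answers over a data instance are the tuples that satisfy the query in all models of the ontology and the data. A first-order rewriting computes these answers from the data alone, so that a database system can find them without reasoning. We consider timestamped data and ontologies in linear temporal logic \LTL{} over $(\Z,<)$.

For instance, suppose that every fault of a machine is repaired later, and that no repairs are made after the machine is scrapped:
\begin{equation}\label{eq:example}
\nm{Fault} \to \DF \nm{Repair}, \qquad \nm{Scrapped} \to \neg\DF\nm{Repair}.
\end{equation}
If a log is consistent with these axioms, then a repair must have happened at time $t$ exactly when the log satisfies $\nm{Repair}(t) \lor (\nm{Fault}(t-1) \land \nm{Scrapped}(t))$.

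Artale et al.~\cite{AIJ} determined which fragments of \LTL{} guarantee such rewritings. Their target languages are $\FOL$, first-order logic with order; $\FOE$, which also has the predicates $t\equiv 0 \pmod p$; and $\FOR$, which has relational primitive recursion. Their fragments $\LTL^{\av{o}}_{\av{c}}$ are indexed by the permitted temporal operators $\av{o}$ and the shape $\av{c}$ of the clauses. The languages \textsl{Prior-LTL} and \textsl{Krom-LTL} are more liberal versions of the $\Box$-only and the binary-clause fragments; see Section~\ref{sec:prelim} for definitions. The main result of~\cite{AIJ} has three parts.

\medskip\noindent
\textbf{Theorem A.} \emph{An OMQ has an $\FOL$-rewriting if both its ontology and its query are in \textsl{Prior-LTL}.}

\medskip\noindent
\textbf{Theorem B.} \emph{An OMQ has an $\FOE$-rewriting if its ontology is in \textsl{Krom-LTL} and its query is atomic.}

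\medskip\noindent
\textbf{Theorem C.} \emph{An OMQ with any query in monadic first-order logic $\MFO$ has an $\FOR$-rewriting. If the query is quasi-positive, then there is an $\FOL$-rewriting when the ontology is in $\LTL^{\Box}_{\horn}$, and an $\FOE$-rewriting when it is in $\LTL^{\Box\snxt}_{\core}$.}

\medskip
Table~\ref{tab:main} shows the resulting classification. Its proof occupies Sections~3--9 of~\cite{AIJ}. It uses partially ordered automata for Theorem~A, and implication graphs and the normal form of unary automata for Theorem~B. For Theorem~C, it constructs canonical models by transfinite recursion, analyses their periods, introduces `phantom' sentences for the points outside the data, and reduces first-order queries to \LTL{} by Kamp's theorem and Rabinovich's normal form~\cite{Rabinovich}.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}\toprule
 & \multicolumn{2}{c}{atomic queries (Theorem~\ref{thm:atomic})} & \multicolumn{2}{c}{monotone queries (Theorem~\ref{thm:horn})}\\
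$\av{c}$ & $\LTL^{\Box}_{\av{c}}$ & $\LTL^{\snxt}_{\av{c}}$, $\LTL^{\Box\snxt}_{\av{c}}$ & $\LTL^{\Box}_{\av{c}}$ & $\LTL^{\snxt}_{\av{c}}$, $\LTL^{\Box\snxt}_{\av{c}}$\\\midrule
\bool & $\FOL$ & $\FOR$ & $\FOR$ & $\FOR$\\
\krom & $\FOL$ & $\FOE$ & $\FOR$ & $\FOR$\\
\horn & $\FOL$ & $\FOR$ & $\FOL$ & $\FOR$\\
\core & $\FOL$ & $\FOE$ & $\FOL$ & $\FOE$\\\bottomrule
\end{tabular}
\caption{The classification. The entries $\FOR$ follow from Theorem~\ref{thm:rpr}, and each of these classes contains an $\NC$-hard OMQ by Theorem~\ref{thm:hard}.}\label{tab:main}
\end{table}

We prove Theorems~A--C without these tools. Our proof rests on three observations.
\begin{enumerate}
\item If the time line is cut into intervals, an $\MFO$-formula becomes a Boolean combination of formulas about the separate intervals. One cut gives $\FOR$-rewritability of all OMQs.
\item Fix the few points at which $\Box$-formulas change their truth-values. Then, for $\Box$-only and Krom ontologies, any three models can be merged into one that satisfies the data wherever two of them do. So the data can be tested two points at a time, which is a first-order condition. This gives Theorems~A and~B together.
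\item For a Horn ontology, the intersection of all models is a model. Its parts outside the data are determined by what holds at the two ends of the data. Cutting the query at these ends gives the rest of Theorem~C.
\end{enumerate}
The last argument needs the query only to be monotone, which is strictly weaker than being equivalent to a quasi-positive formula (Remark~\ref{rem:monotone}).

Section~\ref{sec:prelim} contains the definitions. Sections~\ref{sec:rpr}, \ref{sec:atomic} and~\ref{sec:horn} develop the three observations in turn, and Section~\ref{sec:concl} concludes.

\subsection{Related Work}

The classification grew out of~\cite{IJCAI15}, and we know of no proof of it other than the one in~\cite{AIJ}. It is used as a black box in the study of two-dimensional OMQs~\cite{JAIR22}. Kurucz et al.~\cite{Kurucz} apply algebraic criteria for regular languages to a different problem, that of deciding whether an individual OMQ is rewritable.

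Several of our ideas come from this line of work and its sources. Representing models as sequences of types is standard~\cite{VardiWolper}, and such sequences are also spliced in~\cite{AIJ}. Selecting boundedly many witnesses for $\Box$-formulas goes back to~\cite{OnoNakamura,SistlaClarke}; it is combined with binary clauses in~\cite[Section~5]{Cookbook}. The closest predecessor of our Lemma~\ref{lem:pairs} is the criterion in~\cite[Section~6]{AIJ}, which excludes conflicts between pairs of literals in an implication graph. It is also observed in~\cite[Section~7]{AIJ} that the canonical model is the least model, and that its periods depend only on its two end types. The lower bounds in Theorem~\ref{thm:hard} use the reductions of~\cite{AIJ} and are included only for completeness.

The other ingredients are classical, and we prove them in the form we need. Lemma~\ref{lem:split} is an easy case of Feferman--Vaught composition~\cite{FefermanVaught}, and the automaton of residuals is Nerode's~\cite{Nerode}. Binary clauses are preserved by majority and Horn clauses by intersection~\cite{Schaefer}. The passage from majority to a pairwise test is the argument of Baker and Pixley~\cite{BakerPixley}, well known in constraint satisfaction~\cite{JCC}. Our contribution is to make this argument work in the presence of $\Box$-operators, and to show that these ingredients suffice for the whole classification.

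\section{Ontologies, Ontology-Mediated Queries and Runs in \LTL}\label{sec:prelim}

The setting is that of~\cite{AIJ}, except that we allow Boolean connectives inside the concepts of a clause. This spares us a normalisation step.

\subsection{\LTL{} Knowledge Bases}

\emph{Concepts} are formed from \emph{atomic concepts} $A$ by the grammar
\[
C \ ::= \ A \ \mid\ \neg C \ \mid\ C\land C \ \mid\ \NF C \ \mid\ \NP C \ \mid\ \BF C \ \mid\ \BP C .
\]
We write $\DF$ for $\neg\BF\neg$ and $\DP$ for $\neg\BP\neg$. A concept without $\neg$ and $\land$ is \emph{basic}. An \emph{interpretation} assigns a subset of $\Z$ to each atomic concept. The concept $\NF C$ holds at $k$ if $C$ holds at $k+1$, and $\BF C$ holds at $k$ if $C$ holds at all $j>k$. The operators $\NP$ and $\BP$ are their mirror images.

An \emph{ontology} $\TO$ is a finite set of clauses
\[
C_1\land\dots\land C_k \ \to\ C_{k+1}\lor\dots\lor C_{k+m} \qquad (k,m\ge0).
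\]
We call the $C_i$ the \emph{concepts of} $\TO$. A clause is \emph{Horn} if $m\le 1$, \emph{Krom} if $k+m\le2$, and \emph{core} if it is both. For $\av{c}\in\{\bool,\krom,\horn,\core\}$ and $\av{o}\in\{\Box,\nxt,\Box\nxt\}$, an $\LTL^{\av{o}}_{\av{c}}$ ontology has clauses of shape $\av{c}$ (any shape for \bool), and its concepts are basic and use only the operators in $\av{o}$.

A \textsl{Prior-LTL} axiom or query is a concept $C$ without $\NF$ and $\NP$; as an axiom, it is the clause $\top\to C$. A \textsl{Krom-LTL} axiom is a Boolean combination of at most two concepts, each an atomic concept prefixed by $\nxt$-, $\Box$- and $\Diamond$-operators. In conjunctive normal form, it becomes a set of Krom clauses whose concepts do not contain $\land$.

A \emph{data instance} $\A$ is a finite nonempty set of facts $A(\ell)$ with $\ell\in\Z$. As in~\cite{AIJ}, its least timestamp is taken to be $0$. We always denote its greatest timestamp by $n$. A \emph{model} of $(\TO,\A)$ is an interpretation that makes all facts of $\A$ true and satisfies all clauses of $\TO$ at every point.

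\subsection{Ontology-Mediated Queries}

An $\MFO$-formula is a first-order formula with atoms $A(t)$, $t<t'$ and $t=t'$. By spelling out the semantics, we regard every \LTL-formula, even with `until' and `since', as an $\MFO$-formula with one free variable, and every ontology as a sentence.

An \emph{OMQ} is a pair $(\TO,\psi(\av{t}))$, where $\psi$ is an $\MFO$-formula and $\av{t}=(t_1,\dots,t_m)$, $m\ge0$. It is an \emph{OMAQ} if $\psi$ is an atomic concept. A tuple $\av{\ell}\in[0,n]^m$ is a \emph{certain answer} over $\A$ if $\psi(\av{\ell})$ holds in all models of $(\TO,\A)$.

We call $\psi$ \emph{monotone} if it stays true when atomic concepts are enlarged. The \emph{quasi-positive} formulas are built from atoms and $t=t'+1$ by $\land$, $\lor$, $\exists$, $\forall$, and quantifiers $\forall y$ guarded by $x<y$, $y<z$ or $x<y<z$. They include the negation-free \LTL-formulas. They are monotone because atomic concepts occur in them only positively.

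Let $\SA$ be the structure $([0,n],<)$ in which $A(\ell)$ is true iff $A(\ell)\in\A$. A formula of a language $\lang$ is an \emph{$\lang$-rewriting} of an OMQ if, for every $\A$, it defines the certain answers in $\SA$. The language $\FOL$ has the same syntax as $\MFO$, and $\FOE$ adds the predicates $t\equiv0\pmod p$ for $p>1$. The language $\FOR$ is first-order logic with successor and simultaneous recursive definitions
\[
Q_i(\av{z},s) \ \equiv\ \Theta_i\bigl(\av{z},s,Q_1(\av{z},s-1),\dots,Q_k(\av{z},s-1)\bigr) \qquad (1\le i\le k).
\]
These are evaluated for $s=0,\dots,n$, with all $Q_i(\av{z},-1)$ false~\cite{ComptonLaflamme}. In all three languages, we use the definable constants $\min$ and $\max$ for $0$ and $n$.

\subsection{Runs}

Given $\TO$, let $\sub$ be a finite set of concepts that contains those of $\TO$ and is closed under subconcepts. A \emph{run} is a map $r\colon\Z\to2^{\sub}$ that satisfies the following conditions, for all $k\in\Z$ and all concepts of the displayed forms in $\sub$:
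\begin{description}
\item[(bool)] $\neg C\in r(k)$ iff $C\notin r(k)$; \ $C\land D\in r(k)$ iff $C,D\in r(k)$; \ and if $r(k)$ contains all concepts on the left of a clause of $\TO$, then it contains one on the right;
\item[(next)] $\NF C\in r(k)$ iff $C\in r(k+1)$, and symmetrically for $\NP$;
\item[(box)] $\BF C\in r(k)$ iff $C\in r(j)$ for all $j>k$, and symmetrically for $\BP$.
\end{description}
A run $r$ \emph{covers $\A$ at $k$} if $A\in r(k)$ for all $A\in\sub$ with $A(k)\in\A$. It \emph{covers} $\A$ if it does so at every $k\in[0,n]$. By induction on concepts, the runs covering $\A$ are exactly the maps
\[
k\mapsto\{\,C\in\sub\mid C\text{ holds at }k\text{ in }\M\,\},\qquad \M\text{ a model of }(\TO,\A).
\]
A \emph{type} is a value of some run, and $\T$ is the finite set of all types. Runs can be shifted along $\Z$, and they can be spliced at a common type.

\begin{lemma}\label{lem:splice}
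If $r$ and $r'$ are runs with $r(j)=r'(j)$, then the map that equals $r$ on $(-\infty,j]$ and $r'$ on $[j,\infty)$ is a run.
\end{lemma}
\begin{proof}
Each instance of (bool) and (next) lies within one of the two rays, and so does (box) for $\BF C$ at $k\ge j$. For $k<j$, we have $\BF C\in r(k)$ iff $C\in r(i)$ for $k<i\le j$ and $\BF C\in r(j)$. As $r(j)=r'(j)$, the last condition says that $C\in r'(i)$ for all $i>j$. The case of $\BP$ is symmetric.
\end{proof}

\section{Rewriting Arbitrary OMQs into \texorpdfstring{$\FOR$}{FO(RPR)}}\label{sec:rpr}

The following lemma is all that we need to know about first-order queries.

\begin{lemma}\label{lem:split}
Let $\varphi$ be an $\MFO$-formula, and give each of its free variables an index in $\{1,\dots,p\}$. There are a finite set $I$ and $\MFO$-formulas $\varphi_{i,j}$, for $i\in I$ and $1\le j\le p$, with free variables of index $j$ only, such that the following holds. Whenever an interpretation $\M$ is cut into consecutive nonempty intervals $\M_1,\dots,\M_p$, and the variables of index $j$ take values in $\M_j$,
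\[
\M\models\varphi \quad\text{iff}\quad \text{there is } i\in I \text{ such that } \M_j\models\varphi_{i,j} \text{ for all } j.
\]
\end{lemma}
\begin{proof}
Express $\forall$ by $\neg\exists\neg$. Replace each $\exists x\,\chi$ by the disjunction of its $p$ versions in which $x$ is restricted to one interval. Every variable now has an index, and a comparison of variables with different indices can be replaced by $\top$ or $\bot$. Call a formula \emph{local} if all its variables have the same index. By induction, every subformula is equivalent to a Boolean combination of local formulas. Indeed, to handle $\exists x$, put its scope in disjunctive normal form, distribute $\exists x$ over the disjunction, and move out the conjuncts whose index differs from that of $x$. A disjunctive normal form of the whole formula, with conjuncts grouped by index, gives the $\varphi_{i,j}$.
\end{proof}

\begin{theorem}\label{thm:rpr}
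Every OMQ has an $\FOR$-rewriting and a rewriting in monadic second-order logic $\MSO$.
\end{theorem}
\begin{proof}
Given $(\TO,\psi(\av{t}))$, take fresh atomic concepts $M_1,\dots,M_m$ and let
\[
\theta \ =\ \TO\ \land\ \forall\av{t}\,\bigl(M_1(t_1)\land\dots\land M_m(t_m)\to\neg\psi(\av{t})\bigr).
\]
Consider words whose letters are sets of atomic concepts of $\theta$. Such a word \emph{fits} an interval of the same length in an interpretation if the concepts in each letter hold at the corresponding point. Let $L$ be the set of words that fit some interval in some model of $\theta$. Models can be shifted, so the position of the interval is irrelevant.

Encode $\A$ and $\av{\ell}$ by the word $a_0\dots a_n$, where $a_k$ consists of the atomic concepts $A$ of $\TO$ and $\psi$ with $A(k)\in\A$, and the $M_i$ with $\ell_i=k$. Then $\av{\ell}$ is a certain answer over $\A$ iff $a_0\dots a_n\notin L$.

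Apply Lemma~\ref{lem:split} to $\theta$ with $p=2$. It shows that $uv\in L$ iff, for some $i\in I$, the word $u$ fits the end of a model of $\theta_{i,1}$ with domain $(-\infty,-1]$, and $v$ fits the beginning of a model of $\theta_{i,2}$ with domain $[0,\infty)$. So the residual $u^{-1}L=\{\,v\mid uv\in L\,\}$ is determined by a subset of $I$, and there are finitely many residuals. For each residual $P$, define
\[
Q_P(\av{t},s)\ \equiv \bigvee_{a^{-1}L=P}\bigl(\mathsf{letter}_a(\av{t},s)\land (s=\min)\bigr)\ \ \lor \bigvee_{a^{-1}P'=P}\bigl(\mathsf{letter}_a(\av{t},s)\land Q_{P'}(\av{t},s-1)\bigr).
\]
Here $a$ ranges over letters and $P'$ over residuals, and $\mathsf{letter}_a(\av{t},s)$ is the quantifier-free formula saying that the encoding has the letter $a$ at $s$. By induction on $k$, $Q_P(\av{\ell},k)$ holds iff $P=(a_0\dots a_k)^{-1}L$. Hence the disjunction of $Q_P(\av{t},\max)$ over all residuals $P$ not containing the empty word is an $\FOR$-rewriting. For $\MSO$, quantify over sets $Q_P$ that satisfy the recursion.
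\end{proof}

It follows that all OMQs can be answered in $\NC$ for data complexity~\cite{ComptonLaflamme}. We recall why this bound is tight.

\begin{theorem}[\cite{AIJ}]\label{thm:hard}
Answering is $\NC$-hard for some $\LTL^{\snxt}_{\horn}$ OMAQ, and for some OMQ with a negation-free \LTL{} query and a Krom ontology without temporal operators.
\end{theorem}
\begin{proof}
It is $\NC$-hard, under $\textup{AC}^0$ reductions, to decide whether a product $g_1\cdots g_n$ in the symmetric group $S_5$ is the identity $e$~\cite{Barrington}. Let $\A=\{B_e(0),A_{g_1}(1),\dots,A_{g_n}(n)\}$ and $\TO=\{\,\NP B_g\land A_h\to B_{gh}\mid g,h\in S_5\,\}$. The least model of $(\TO,\A)$ consists of $\A$ and the facts $B_{g_1\cdots g_k}(k)$, $1\le k\le n$. So $n$ is a certain answer to $(\TO,B_e)$ iff $g_1\cdots g_n=e$.

The same holds for the ontology $\{\,\top\to B_g\lor\bar B_g\mid g\in S_5\,\}$ and the query
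\[
B_e\ \lor\ \DP\DF\bigvee\nolimits_{g,h}(\NP B_g\land A_h\land\bar B_{gh}).
\]
Indeed, a model of this ontology that falsifies the second disjunct satisfies $\TO$. Conversely, a model of $\TO$ becomes such a model if each $\bar B_g$ is interpreted as the complement of $B_g$.
\end{proof}

\section{\texorpdfstring{$\LTL^{\Box}_{\bool}$ and $\LTL^{\Box\snxt}_{\krom}$}{Box-Only and Krom} OMAQs: Turning Points and Majority}\label{sec:atomic}

We treat two cases together:
\begin{description}
\item[(a)] no concept in $\sub$ contains $\NF$ or $\NP$, and $\lang$ is $\FOL$;
\item[(b)] all clauses of $\TO$ are Krom, no concept in $\sub$ contains $\land$, and $\lang$ is $\FOE$.
\end{description}
Taking $\sub$ to be the set of subconcepts of the ontology and the query, we obtain Theorems~A and~B from the next result.

\begin{theorem}\label{thm:atomic}
In cases \textup{(a)} and \textup{(b)}, every type $\tau$ has an $\lang$-formula $\poss_\tau(t)$ such that, for all $\A$ and $\ell\in[0,n]$,
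\[
\SA\models\poss_\tau(\ell)\quad\text{iff}\quad r(\ell)=\tau\text{ for some run $r$ covering }\A .
\]
Consequently, for every $C\in\sub$, the formula $\cert_C(t)=\bigwedge_{\tau\in\T,\,C\notin\tau}\neg\poss_\tau(t)$ is an $\lang$-rewriting of $(\TO,C)$.
\end{theorem}
\begin{proof}
Let $b$ be the number of \emph{boxed} concepts in $\sub$, that is, those of the form $\Box C$ with $\Box\in\{\BF,\BP\}$. Call $j$ a \emph{turning point} of $\Box C$ in a run $r$ if $\Box C\in r(j)$ and $C\notin r(j)$. For $\BF C$, this means that $j$ is the last point at which $C$ fails. So exactly one of the following holds in $r$, and symmetrically for $\BP C$:
\begin{itemize}
\item[(i)] $\BF C$ has a unique turning point $j$ and holds exactly on $[j,\infty)$;
\item[(ii)] $C$ and $\BF C$ hold everywhere;
\item[(iii)] $C$ fails at arbitrarily late points, and $\BF C$ holds nowhere.
\end{itemize}

We first describe runs without regard to the data.

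\begin{lemma}\label{lem:match}
For any types $\av{\tau}=(\tau_1,\dots,\tau_d)$, there is an $\lang$-formula $\match_{\av{\tau}}(x_1,\dots,x_d)$ that holds of $k_1,\dots,k_d$ in any $\SA$ iff some run $r$ has $r(k_i)=\tau_i$ for all $i$.
\end{lemma}
\begin{proof}
For $k\ge0$, let $R_k=\{\,(r(0),r(k))\mid r\text{ is a run}\,\}$. By shifting and splicing, $R_{k+1}$ is the composition of $R_k$ and $R_1$, and the required run exists iff $(\tau_i,\tau_j)\in R_{k_j-k_i}$ whenever $k_i\le k_j$.

As $\T$ is finite, $R_a=R_{a+p}$ for some $a\ge0$ and $p\ge1$, and hence $R_k=R_{k+p}$ for all $k\ge a$. So, for $x\le y$, the condition $(\sigma,\tau)\in R_{y-x}$ is a Boolean combination of conditions $y-x=e$ and $y-x\equiv e\pmod p$ with constants $e\ge 0$. The former are $\FOL$-definable. The latter are Boolean combinations of conditions $z\equiv i\pmod p$, for $z\in\{x,y\}$ and $0\le i<p$, each of which says that there is $z'\equiv0\pmod p$ with $z-z'=i$. This settles case~(b).

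In case~(a), we show that one can take $p=1$. Let $r$ be a run and $k\ge b$. Some $j\in[0,k]$ is not a turning point of any boxed concept. Insert a second copy of $r(j)$ after $j$, moving the rest of $r$ one step to the right. Condition (bool) is preserved, and (next) is vacuous. The set of later types changes only at the first copy, and the set of earlier types only at the second; each gains at most $r(j)$. Since $\Box C\in r(j)$ implies $C\in r(j)$, (box) is preserved too. The new run shows that $(r(0),r(k))\in R_{k+1}$. Thus $R_b\subseteq R_{b+1}\subseteq\cdots$, and so $R_a=R_{a+1}$ for some $a$.
\end{proof}

To bring in the data, we would like to merge runs that cover different parts of it. This cannot be done freely, even for Krom clauses.

\begin{example}
Take three models of~\eqref{eq:example} with a fault at $0$ and a single repair, at $1$, $2$ and $3$ respectively. Their pointwise majority has the fault but no repair. The three models disagree on the turning point of $\BF\neg\nm{Repair}$.
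\end{example}

We therefore fix the turning points. Say that $X\subseteq[0,n]$ \emph{anchors} a run $r$ if $X$ contains $0$, $n$ and the turning point of every boxed concept that belongs to exactly one of $r(0)$ and $r(n)$. By (i)--(iii), these turning points exist and lie in $[0,n]$. So every run is anchored by a set of at most $b+2$ points.

\begin{lemma}\label{lem:pairs}
Let $X$ anchor $r$. Suppose that, for all $y,z\in[0,n]$, some run agrees with $r$ on $X$ and covers $\A$ at $y$ and $z$. Then some run agrees with $r$ on $X$ and covers $\A$.
\end{lemma}
\begin{proof}
Let $W=X\cup(\Z\setminus[0,n])$, and let $\K$ be the set of runs that agree with $r$ on $W$. By splicing with $r$ at $0$ and $n$, we may take the runs in the hypothesis from $\K$. The set $W$ contains all turning points in $r$, because a boxed concept whose turning point is strictly between $0$ and $n$ belongs to exactly one of $r(0)$ and $r(n)$.

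\smallskip\noindent
\emph{Step 1. Suppose $\bigcap_{r'\in\K}r'(k)\subseteq s(k)\subseteq\bigcup_{r'\in\K}r'(k)$ for all $k\in\Z$. Then $s$ agrees with $r$ on $W$ and satisfies \textup{(box)}.} The first claim is clear. For the second, by symmetry, consider $\BF C\in\sub$ and $k\in\Z$.
\begin{itemize}
\item[--] If $\BF C\in r(k)$, then $\BF C\in r(j)$ for some $j\le k$ in $W$: take the turning point in~(i), and any negative $j\le k$ in~(ii). So every run in $\K$ has $\BF C$ at $k$ and $C$ at all later points. Hence so does $s$.
\item[--] If $\BF C\notin r(k)$, then $C\notin r(j)$ for some $j>k$ in $W$: take the turning point in~(i), and a sufficiently late failure of $C$ in~(iii). So no run in $\K$ has $C$ at $j$ or $\BF C$ at $k$. Hence neither does $s$.
\end{itemize}

\noindent
\emph{Step 2. For any $r_1,r_2,r_3\in\K$, some $s\in\K$ covers $\A$ at every point where two of the $r_i$ do.} Both maps $s$ defined below satisfy the assumption of Step~1, so only (bool) and (next) need checking.

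In case~(a), let $s(k)=r_i(k)$, where $i$ is chosen for each $k$ so that $r_i$ covers $\A$ at $k$ if possible. Then (bool) holds because it concerns one point at a time, and (next) is vacuous.

In case~(b), let $s(k)$ consist of the concepts that belong to at least two of $r_1(k)$, $r_2(k)$, $r_3(k)$. Each instance of (bool) or (next) involves at most two statements of the form $C\in s(k)$. On each of them, $s$ agrees with at least two of the three runs. So it agrees with some $r_i$ on both, and the instance holds in $s$ because it holds in $r_i$.

\smallskip\noindent
\emph{Step 3. For every $Y\subseteq[0,n]$, some run in $\K$ covers $\A$ at all points of $Y$.} We use induction on $|Y|$. For $|Y|\le2$, this is the hypothesis. Otherwise, pick distinct $y_1,y_2,y_3\in Y$ and runs $r_i\in\K$ for the sets $Y\setminus\{y_i\}$. At every point of $Y$, at least two of these runs cover $\A$, so Step~2 applies. Taking $Y=[0,n]$ proves the lemma.
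\end{proof}

We can now finish the proof of Theorem~\ref{thm:atomic}. Let $d=b+3$. Call $\av{\tau}\in\T^d$ \emph{anchored} if, for every boxed concept $\Box C$ in exactly one of $\tau_1$ and $\tau_2$, some $\tau_i$ contains $\Box C$ but not $C$. Let $\cover_\sigma(y)$ be the conjunction of $\neg A(y)$ over all atomic $A\in\sub\setminus\sigma$. Define
\begin{multline*}
\poss_\tau(t)\ =\bigvee_{\av{\tau}\text{ anchored},\ \tau_3=\tau}\exists x_1,\dots,x_d\,\Bigl[(x_1=\min)\land(x_2=\max)\land(x_3=t)\land{}\\
\forall y,z\bigvee_{\sigma,\sigma'\in\T}\bigl(\match_{\av{\tau},\sigma,\sigma'}(x_1,\dots,x_d,y,z)\land\cover_\sigma(y)\land\cover_{\sigma'}(z)\bigr)\Bigr].
\end{multline*}
By Lemma~\ref{lem:match}, the second line says that, for all $y$ and $z$, some run has the types $\tau_i$ at the points $x_i$ and covers $\A$ at $y$ and $z$.

Suppose that $r$ covers $\A$ and $r(\ell)=\tau$. Let $x_1,\dots,x_d$ list $0$, $n$, $\ell$ and the turning points in $[0,n]$, with repetitions if necessary, and let $\tau_i=r(x_i)$. Then $\av{\tau}$ is anchored, and $r$ serves for all $y$ and $z$. So $\poss_\tau(\ell)$ holds.

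Conversely, suppose that $\av{\tau}$ and $x_1,\dots,x_d$ witness $\poss_\tau(\ell)$. Taking $y=z=0$, we obtain a run $r$ with $r(x_i)=\tau_i$ for all $i$. As $\av{\tau}$ is anchored, $X=\{x_1,\dots,x_d\}$ anchors $r$. Lemma~\ref{lem:pairs} now gives a run that covers $\A$ and has the type $\tau_3=\tau$ at $x_3=\ell$.
\end{proof}

\section{From OMAQs to Monotone OMQs with Horn Ontologies: Least Runs}\label{sec:horn}

Together with Theorem~\ref{thm:rpr}, the following result gives Theorem~C.

\begin{theorem}\label{thm:horn}
Let $\psi(\av{t})$ be a monotone $\MFO$-formula. Then $(\TO,\psi)$ has an $\FOL$-rewriting if $\TO$ is in $\LTL^{\Box}_{\horn}$, and an $\FOE$-rewriting if $\TO$ is in $\LTL^{\Box\snxt}_{\core}$.
\end{theorem}
\begin{proof}
Let $\sub$ consist of the subconcepts of the concepts of $\TO$ and the atomic concepts of $\psi$. We are in case~(a) or~(b), respectively, so Theorem~\ref{thm:atomic} provides formulas $\poss_\tau$ and $\cert_A$ in the required language. We read any map $\Z\to2^{\sub}$ as an interpretation of the atomic concepts in $\sub$, and we order such maps by pointwise inclusion.

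The pointwise intersection of a nonempty family of runs is a run. Indeed, (bool) is preserved because the clauses are Horn and the concepts are basic. Conditions (next) and (box) are preserved because `in all runs' commutes with `at $k+1$' and with `at all $j>k$', and likewise for the past. Hence, for each type $\tau$, there is a least run $c_\tau$ with $c_\tau(0)=\tau$. It does not depend on the data.

Apply Lemma~\ref{lem:split} to $\psi$ with $p=3$, giving all free variables the index $2$. For $\sigma,\tau\in\T$, take the disjunction of the formulas $\psi_{i,2}$ over those $i$ for which the sentence $\psi_{i,1}$ holds in $c_\sigma$ restricted to $(-\infty,-1]$, and the sentence $\psi_{i,3}$ holds in $c_\tau$ restricted to $[1,\infty)$. Replace each atom $A(x)$ in this disjunction by $\cert_A(x)$, and call the result $\psi_{\sigma,\tau}(\av{t})$. We claim that
\[
\av{Q}(\av{t})\ =\ \bigwedge_{\sigma,\tau\in\T}\bigl(\poss_\sigma(\min)\land\poss_\tau(\max)\to\psi_{\sigma,\tau}(\av{t})\bigr)
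\]
is a rewriting of $(\TO,\psi)$.

If no run covers $\A$, then every tuple is a certain answer, and $\av{Q}$ holds vacuously. Otherwise, let $c$ be the intersection of all runs covering $\A$. It is the least such run. So, by monotonicity, $\av{\ell}$ is a certain answer iff $c\models\psi(\av{\ell})$. For $k\in[0,n]$, we have $\SA\models\cert_A(k)$ iff $A\in c(k)$. By Lemma~\ref{lem:split}, therefore, $\SA\models\psi_{\sigma,\tau}(\av{\ell})$ iff $\psi(\av{\ell})$ holds in
\[
h_{\sigma,\tau}(k)\ =\ \begin{cases}c_\sigma(k)&\text{if }k<0,\\ c(k)&\text{if }0\le k\le n,\\ c_\tau(k-n)&\text{if }k>n.\end{cases}
\]
Let $H$ be the set of maps $h_{\sigma,\tau}$ with $\SA\models\poss_\sigma(0)\land\poss_\tau(n)$. Then $\av{Q}(\av{\ell})$ says that $\psi(\av{\ell})$ holds in all members of $H$. By monotonicity, it remains to show that $c$ is the least member of $H$.

Suppose $\SA\models\poss_\sigma(0)\land\poss_\tau(n)$. Take a run that covers $\A$ and has the type $\sigma$ at $0$, and replace its part before $0$ by that of $c_\sigma$. By Lemma~\ref{lem:splice}, the result is a run. It still covers $\A$, so it contains $c$. Thus $c(k)\subseteq c_\sigma(k)$ for $k<0$. The same argument at $n$ gives $c(k)\subseteq c_\tau(k-n)$ for $k>n$, and so $c\subseteq h_{\sigma,\tau}$.

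Finally, let $\sigma=c(0)$ and $\tau=c(n)$. Then $h_{\sigma,\tau}\in H$ because $c$ covers $\A$, and $h_{\sigma,\tau}\subseteq c$ by the minimality of $c_\sigma$ and $c_\tau$. So $c=h_{\sigma,\tau}\in H$.
\end{proof}

This completes the proof of Theorems~A--C and of Table~\ref{tab:main}.

\begin{remark}\label{rem:monotone}
In the arXiv version of~\cite[Section~9]{AIJ}, monotone queries are handled through the claim that each of them is equivalent to a quasi-positive formula. The argument applies Rabinovich's normal form with the original atomic concepts, whereas~\cite[Section~4]{Rabinovich} establishes it for the expansion by all \LTL-definable predicates. A later result shows that the claim itself fails. Kuperberg~\cite[Theorem~4.1]{Kuperberg} gives an $\FOL$-definable language $K$ of finite words over a powerset alphabet that is closed under enlarging letters, but is not definable by a negation-free sentence with atoms $A(x)$, $x<y$ and $x\le y$.

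Let $\psi(t,t')$ say that $t\le t'$ and the word on $[t,t']$ is in $K$. This formula is monotone. If it were equivalent to a quasi-positive formula, it could be written without negation using $<$ and $\le$. The proof of Lemma~\ref{lem:split} introduces no negation if $\forall$ is treated dually to $\exists$, by conjunctive normal forms. Split $\psi$ into three parts, with $t$ and $t'$ in the middle and all atomic concepts false on the outer intervals. This gives a negation-free $\mu(t,t')$ such that $\exists t,t'\,\bigl(\forall s\,(t\le s\le t')\land\mu(t,t')\bigr)$ defines the nonempty words of $K$. The empty word is defined by $\forall s\,(s<s)$, so $K$ has a negation-free definition, a contradiction.

Theorem~\ref{thm:horn} thus covers more queries than Theorem~C. It also shows that the rewritability results announced in~\cite{AIJ} for monotone queries are true.
\end{remark}

\section{Conclusions and Future Work}\label{sec:concl}

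The rewritability results of~\cite{AIJ} follow from splitting formulas and from simple operations on runs: splicing, repeating a point, merging three runs, and intersecting. The constructions are effective. The set $\T$, the relations $R_k$, the residuals of $L$ and the truth-values of sentences on the rays of $c_\tau$ can all be computed by B\"uchi's decision procedure for the monadic second-order theory of $(\mathbb{N},<)$~\cite{Buchi}, in which that of $(\Z,<)$ can be interpreted.

We have not tried to make the rewritings small, and Lemma~\ref{lem:split} can increase the size of a query non-elementarily. It would be interesting to know whether the pairwise test of Lemma~\ref{lem:pairs} leads to succinct rewritings, and whether the argument of Section~\ref{sec:horn} can also shorten the proofs for two-dimensional OMQs~\cite{JAIR22}.

\begin{thebibliography}{99}\small

\bibitem{AIJ}
A.~Artale, R.~Kontchakov, A.~Kovtunova, V.~Ryzhikov, F.~Wolter, M.~Zakharyaschev, First-order rewritability of ontology-mediated queries in linear temporal logic, Artif. Intell. 299 (2021) 103536. arXiv:2004.07221.

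\bibitem{Rabinovich}
A.~Rabinovich, A proof of Kamp's theorem, Log. Methods Comput. Sci. 10(1:14) (2014).

\bibitem{IJCAI15}
A.~Artale, R.~Kontchakov, A.~Kovtunova, V.~Ryzhikov, F.~Wolter, M.~Zakharyaschev, First-order rewritability of temporal ontology-mediated queries, in: Proc. IJCAI 2015, pp.~2706--2712.

\bibitem{JAIR22}
A.~Artale, R.~Kontchakov, A.~Kovtunova, V.~Ryzhikov, F.~Wolter, M.~Zakharyaschev, First-order rewritability and complexity of two-dimensional temporal ontology-mediated queries, J. Artif. Intell. Res. 75 (2022). arXiv:2111.06806.

\bibitem{Kurucz}
A.~Kurucz, V.~Ryzhikov, Y.~Savateev, M.~Zakharyaschev, Deciding FO-rewritability of regular languages and ontology-mediated queries in linear temporal logic, J. Artif. Intell. Res. 76 (2023). arXiv:2207.06210.

\bibitem{VardiWolper}
M.~Y. Vardi, P.~Wolper, An automata-theoretic approach to automatic program verification, in: Proc. LICS 1986, pp.~332--344.

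\bibitem{OnoNakamura}
H.~Ono, A.~Nakamura, On the size of refutation Kripke models for some linear modal and tense logics, Studia Logica 39 (1980) 325--333.

\bibitem{SistlaClarke}
A.~P. Sistla, E.~M. Clarke, The complexity of propositional linear temporal logics, J. ACM 32 (1985) 733--749.

\bibitem{Cookbook}
A.~Artale, R.~Kontchakov, V.~Ryzhikov, M.~Zakharyaschev, A cookbook for temporal conceptual data modelling with description logics, ACM Trans. Comput. Log. 15 (2014) 25:1--25:50.

\bibitem{FefermanVaught}
S.~Feferman, R.~L. Vaught, The first order properties of products of algebraic systems, Fund. Math. 47 (1959) 57--103.

\bibitem{Nerode}
A.~Nerode, Linear automaton transformations, Proc. Amer. Math. Soc. 9 (1958) 541--544.

\bibitem{Schaefer}
T.~J. Schaefer, The complexity of satisfiability problems, in: Proc. STOC 1978, pp.~216--226.

\bibitem{BakerPixley}
K.~A. Baker, A.~F. Pixley, Polynomial interpolation and the Chinese remainder theorem for algebraic systems, Math. Z. 143 (1975) 165--174.

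\bibitem{JCC}
P.~Jeavons, D.~Cohen, M.~C. Cooper, Constraints, consistency and closure, Artif. Intell. 101 (1998) 251--265.

\bibitem{ComptonLaflamme}
K.~J. Compton, C.~Laflamme, An algebra and a logic for $\NC$, Inf. Comput. 87 (1990) 240--262.

\bibitem{Barrington}
D.~A. Barrington, Bounded-width polynomial-size branching programs recognize exactly those languages in $\NC$, J. Comput. Syst. Sci. 38 (1989) 150--164.

\bibitem{Kuperberg}
D.~Kuperberg, Positive first-order logic on words and graphs, Log. Methods Comput. Sci. 19(3:7) (2023). arXiv:2201.11619.

\bibitem{Buchi}
J.~R. B\"uchi, On a decision method in restricted second order arithmetic, in: Logic, Methodology and Philosophy of Science (Proc. 1960 Int. Congress), Stanford University Press, 1962, pp.~1--11.

\end{thebibliography}

\end{document}
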